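\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inst}[1]{\langle #1\rangle}

\title{Linear-Size Test Sets for Context-Free Languages\\ over Fixed Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $T$ of a language $L$ is a test set if any two morphisms that agree on
$T$ agree on $L$. Context-free grammars of size $n$ are known to have test sets
of size $2n^3$, and the cubic order is attained by grammars with $\Theta(n)$
terminals. We show that a grammar of size $n$ with $\sigma$ terminals has a test
set of size at most $(\sigma+1)^2(n-\sigma)$. Over a fixed alphabet, this lowers
the bound from cubic to linear. We also prove a matching $\Omega(\sigma^2 n)$
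lower bound for all alphabet sizes from logarithmic to linear in $n$. The linear
upper bound extends to multiple context-free grammars of bounded dimension and
rank.
\end{abstract}

\noindent\textbf{Keywords:} test sets, context-free grammars, word equations

\section{Introduction}

Karhum\"aki, Plandowski and Rytter showed that a context-free grammar of size
$n$ has a test set of size $O(n^6)$, and that $\Omega(n^3)$ words can be
necessary~\cite{KPR,Pla}. Mayer and Hamza~\cite{MH} lowered the upper bound to
$2n^3$. For finite automata, test sets of linear size exist~\cite{KRJ}.

The grammars behind the cubic lower bound have $\Theta(n)$ different terminals,
so they do not settle the question for smaller alphabets. To our knowledge, no
bound better than cubic was known even for three terminals.

We prove that a grammar of size $n$ with $\sigma$ terminals has a test set of
size at most
\[
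(\sigma+1)^2(n-\sigma)
\]
(Theorem~\ref{thm:cf}). This is linear in $n$ for every fixed alphabet, and never
exceeds $\frac{4}{27}(n+1)^3$. We then show that the bound is optimal up to a
constant factor whenever $\sigma\ge\gamma\log_2 n$, for an absolute constant
$\gamma$ (Theorem~\ref{thm:lower}). In this whole range, the worst-case size of a
smallest test set is therefore $\Theta(\sigma^2n)$.

We obtain two further results. There are independent systems of $2^{\sigma-2}$
word equations in $\sigma$ unknowns (Theorem~\ref{thm:indep}); the largest earlier
systems we know of have size $\Theta(\sigma^4)$~\cite{KP,Saa}. And test sets of
linear size exist for multiple context-free grammars of fixed dimension, rank and
alphabet (Theorem~\ref{thm:mcf}).

\section{Notations and Definitions}

\subsection{Grammars}

We write $G=(N,\Sigma,R,S)$ for a \emph{context-free grammar} with non-terminals
$N$, terminals $\Sigma$, rules $R$ and start symbol $S$. We assume that every
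terminal occurs in a rule, and put $\sigma=|\Sigma|$. As in~\cite{MH}, the
\emph{size} of $G$ is $|G|=\sum_{A\to\alpha\in R}(|\alpha|+1)$. The set of
terminal words derived from $A$ is $L(A)$, and $L(G)=L(S)$. The grammar is
\emph{linear} if all its rules have the form $A\to x$ or $A\to xBy$, with
$x,y\in\Sigma^*$ and $B\in N$.

A \emph{context} is a pair of words $c=(u,v)$, and $u$ is its \emph{left part}.
We put $c[w]=uwv$, and extend this notation to sets of contexts and sets of words.

The \emph{Parikh vector} $\psi(w)\in\Z^\sigma$ counts the occurrences of each
letter in $w$. A set of words $Y$ \emph{spans} a word $x$ if $\psi(x)$ lies in the
affine hull of $\psi(Y)$ in $\Q^\sigma$. The empty set spans no word.

\subsection{Morphisms and Test Sets}

All morphisms are between free monoids, and may erase letters. Two morphisms
$f,g:\Sigma^*\to\Gamma^*$ \emph{agree} on a set $T$ if $f(w)=g(w)$ for all
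$w\in T$. A set $T\subseteq L$ is a \emph{test set} for $L$ if all pairs of
morphisms that agree on $T$ also agree on $L$.

We may take $\Gamma$ to be a finite set of positive integers. Following
Saarela~\cite{Saa}, we encode $x=x_0\cdots x_{l-1}\in\Gamma^*$ by the polynomial
$P_x=\sum_i x_iX^i$, viewed in the field $\Q(X)$. This encoding is injective, and
\begin{equation}\label{eq:concat}
P_{xy}=P_x+X^{|x|}P_y .
\end{equation}

\section{Test Sets for Context-Free Languages}

\subsection{A Rectangle Lemma}

The bounds of~\cite{Pla,MH} rest on a language of $16$ words that has a test set
of $15$ words. We use instead the following lemma, which takes Parikh vectors
into account. Its proof is related to the interpolation argument that
Saarela~\cite{Saa} applies to equations with pumped factors. Bases of Parikh
vectors have been used before in test sets for commutative languages~\cite{Hol}.

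\begin{lemma}\label{lem:rect}
Let $W$ be a finite set of words that spans $w^*$. Let $c^*=(u^*,v^*)$ be a
context, and let $C$ be a finite set of contexts whose left parts span $u^*$. If
two morphisms agree on $C[W]\cup C[w^*]\cup c^*[W]$, then they agree on
$c^*[w^*]$.
\end{lemma}

\begin{proof}
Call the morphisms $f$ and $g$, and let $\delta(x)=|f(x)|-|g(x)|$.

\paragraph{Interpolation.}
Let $\lambda(x)$ be an integer linear form in $\psi(x)$, and let $Y$ be a finite
set that spans $x^*$. We claim that $X^{\lambda(x^*)}$ is an affine combination,
with coefficients in $\Q(X)$, of the elements $X^{\lambda(x)}$, $x\in Y$. If
$\lambda$ is constant on $Y$, it takes the same value at $x^*$, and the claim
holds. Otherwise two of these elements are distinct, and every element of a field
is an affine combination of two given distinct elements.

We apply the claim to the forms $|g(\cdot)|$ and $\delta$. This gives
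coefficients $s_w,t_c\in\Q(X)$ with
\begin{align}
\sum_{w\in W}s_w&=1, & \sum_{w\in W}s_wX^{|g(w)|}&=X^{|g(w^*)|},\label{eq:s}\\
\sum_{c\in C}t_c&=1, & \sum_{c=(u,v)\in C}t_cX^{\delta(u)}&=X^{\delta(u^*)}.
\label{eq:t}
\end{align}

\paragraph{Difference between $f$ and $g$.}
The set $C$ is not empty, and $f,g$ agree on $C[W]\cup C[w^*]$. Comparing lengths
shows that $\delta$ takes a single value $d$ on $W\cup\{w^*\}$. For
$w\in W\cup\{w^*\}$ and any context $c=(u,v)$, define
\[
F(c,w)=X^{-|g(u)|}\bigl(P_{f(uwv)}-P_{g(uwv)}\bigr).
\]
Thus $F(c,w)=0$ exactly when $f$ and $g$ agree on $c[w]$. By~\eqref{eq:concat},
\[
F(c,w)=\alpha(c)+\beta(c)X^{|g(w)|}+X^{\delta(u)}P_{f(w)}-P_{g(w)},
\]
where $\alpha(c)=X^{-|g(u)|}(P_{f(u)}-P_{g(u)})$ and
$\beta(c)=X^{\delta(u)+d}P_{f(v)}-P_{g(v)}$.

\paragraph{Elimination.}
Let $H(c)=F(c,w^*)-\sum_{w\in W}s_wF(c,w)$. By~\eqref{eq:s}, the terms in
$\alpha(c)$ and $\beta(c)$ cancel. Hence $H(c)=X^{\delta(u)}H_1-H_0$, where $H_0$
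and $H_1$ do not depend on $c$. By~\eqref{eq:t}, we get
$H(c^*)=\sum_{c\in C}t_cH(c)$. The hypothesis gives $H(c)=0$ for all $c\in C$, and
$H(c^*)=F(c^*,w^*)$. So $F(c^*,w^*)=0$.
\end{proof}

\subsection{Linear Context-Free Grammars}

Lemma~\ref{lem:rect} allows us to test each rule on its own, with few contexts
around it and few words inside it. The corresponding bound in~\cite{MH} is
$2|R|^3$.

\begin{theorem}\label{thm:lin}
Let $G=(N,\Sigma,R,S)$ be a linear context-free grammar. Then $L(G)$ has a test
set with at most $(\sigma+1)^2|R|$ elements.
\end{theorem}

\begin{proof}
We attach to each non-terminal $A$ a set of words $W_A$ and a set of contexts
$C_A$.

\paragraph{Words.}
All sets $W_A$ are initially empty. A \emph{candidate} for $A$ is a terminal word
$x$ such that $A\to x$ is a rule, or a word $xwy$ such that $A\to xBy$ is a rule
and $w\in W_B$. As long as some candidate for some $A$ is not spanned by $W_A$, we
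add it to $W_A$. The Parikh vectors of $W_A$ stay affinely independent, so the
process stops with $|W_A|\le\sigma+1$ and $W_A\subseteq L(A)$.

At that point $W_A$ spans every word of $L(A)$, by induction on derivations.
Indeed, if $A\to xBy$ is a rule and $W_B$ spans $w$, then $xwy$ is spanned by the
candidates in $xW_By$, and each of these is spanned by $W_A$.

\paragraph{Contexts.}
Initially $C_S=\{(\epsilon,\epsilon)\}$, and the other sets $C_A$ are empty. As
long as there are a rule $A\to xBy$ and a context $(u,v)\in C_A$ such that the left
parts of $C_B$ do not span $ux$, we add $(ux,yv)$ to $C_B$. Again the process stops
with $|C_A|\le\sigma+1$. Each $(u,v)\in C_A$ satisfies $S\Rightarrow^*uAv$.

\paragraph{Test set for $G$.}
Let
\[
T(G)=\bigcup_{A\to x\,\in R}C_A[x]\ \cup\bigcup_{A\to xBy\,\in R}C_A[xW_By].
\]
This is a subset of $L(G)$, and each rule contributes at most $(\sigma+1)^2$
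words. Every word of $W_A$ is a candidate for $A$, so $C_A[W_A]\subseteq T(G)$.

Suppose that $f$ and $g$ agree on $T(G)$. We show that they agree on $C_A[w]$ for
all $A\in N$ and $w\in L(A)$, by induction on the length of a derivation of $w$.
If $A\to w$ is a rule, then $C_A[w]\subseteq T(G)$. Otherwise the derivation starts
with a rule $A\to xBy$, and $w=xw^*y$, where $w^*$ has a shorter derivation from
$B$. Take $(u,v)\in C_A$, and let $c^*=(ux,yv)$. The morphisms agree
\begin{itemize}
\item on $C_B[W_B]$ and on $c^*[W_B]$, which are subsets of $T(G)$;
\item on $C_B[w^*]$, by the induction hypothesis.
\end{itemize}
Moreover $W_B$ spans $w^*$, and the left parts of $C_B$ span $ux$. By
Lemma~\ref{lem:rect}, the morphisms agree on $c^*[w^*]=uwv$. This completes the
induction. Since $(\epsilon,\epsilon)\in C_S$, they agree on $L(G)$.
\end{proof}

\subsection{Context-Free Grammars}

For arbitrary grammars we use Plandowski's reduction to the linear case, as do
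Mayer and Hamza. Remove the non-terminals that derive no terminal word, and the
rules that contain them. Choose words $z_A\in L(A)$ one after the other, each by
substituting earlier chosen words into a rule for $A$. The linear grammar
$\Lin(G)$ has the following rules:
\begin{itemize}
\item the rules of $G$ whose right-hand side is a terminal word;
\item for each rule $A\to x_0B_1x_1\cdots B_px_p$ of $G$ and each $1\le i\le p$,
the rule obtained by keeping the occurrence $B_i$ and replacing each $B_j$,
$j\neq i$, by $z_{B_j}$.
\end{itemize}

\begin{lemma}[\cite{Pla}; Lemma~2 in~\cite{MH}]\label{lem:lin}
$L(\Lin(G))$ is a test set for $L(G)$.
\end{lemma}

\begin{theorem}\label{thm:cf}
Let $G$ be a context-free grammar with $\sigma$ terminals. Then $L(G)$ has a test
set with at most
\[
(\sigma+1)^2(|G|-\sigma)\ \le\ \tfrac{4}{27}(|G|+1)^3
\]
elements.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lin} and Lemma~\ref{lem:lin}, $T(\Lin(G))$ is a test set for
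$L(G)$. A rule with $p$ non-terminals on its right-hand side yields at most $p+1$
rules of $\Lin(G)$. The sum of these numbers is $|G|$ minus the number of
occurrences of terminals, hence at most $|G|-\sigma$. The displayed inequality is
the case $x=\sigma+1$, $y=|G|-\sigma$ of $x^2y\le\frac4{27}(x+y)^3$.
\end{proof}

\subsection{Construction of $T(\Lin(G))$}

Even the shortest word of $L(G)$ can be exponentially long, so we represent words
by a straight-line program, that is, a list of concatenations. The words $z_A$
need $O(|G|)$ concatenations. So do all the terminal words in the rules of
$\Lin(G)$, if we share the prefixes and the suffixes of each right-hand side of
$G$.

The sets $W_A$ and $C_A$ are computed with a worklist, as in the version of Karr's
algorithm given by M\"uller-Olm and Seidl~\cite{MS}. Each rule of $\Lin(G)$
proposes at most $2(\sigma+1)$ words and contexts. Each proposal is compared with
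a basis in reduced echelon form, at a cost of $O((\sigma+1)^2)$ arithmetic
operations on numbers of polynomial bit length. Each test word then takes at most
four concatenations.

Altogether, $O((\sigma+1)^3|G|)$ arithmetic operations produce a straight-line
program of size $O((\sigma+1)^2|G|)$ for the test set.

\section{Lower Bounds}

\subsection{Equations with Switches}

The cubic lower bound comes from an equation with three Boolean parameters that
fails only when all three are $1$~\cite{KPR,KP}. We extend it to any number of
parameters.

A \emph{switch} is a variable $e_i$ with values in $\{0,1\}$. A \emph{guard} is
$1$, $e_i$ or $1-e_i$. An \emph{expression} is a sequence of letters $x^h$, where
$x\in\{a,b\}$ and $h$ is a guard. We omit the guard $1$, and write $w^h$ for the
word $w$ with every letter guarded by $h$. Given values $e$ for the switches, an
expression $E$ evaluates to a word $E(e)\in\{a,b\}^*$.

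A \emph{$D$-cell} is an expression made of at most $D$ letters, at most one of
which is a $b$, followed by a final letter $a$ with guard $1$. For $m=D+1$ and
$\eta\in\{0,1\}$, define a morphism $\theta_\eta$ by
\[
\theta_\eta(a)=a^mba,\qquad \theta_\eta(b)=a^{m+\eta}\,b\,a^{1-\eta}.
\]
All these words have length $m+2$. The morphism $\theta_1$ is injective, whereas
$\theta_0(w)$ depends only on $|w|$. The next lemma shows that the choice between
the two can be made by a new switch.

\begin{lemma}\label{lem:cell}
Let $K$ be a $D$-cell and $\eta$ a new switch. There is a sequence of at most $D+1$
cells, each a $(D+5)$-cell, that evaluates to $\theta_\eta(K(e))$ for all values of
$e$ and $\eta$.
\end{lemma}

\begin{proof}
Let $p_t=a^{m-t}ba^{t+1}$ for $0\le t\le m$. Read $K$ from left to right with a
counter $t$, initially $0$. For each letter, output one cell and change the counter
to $t'$, as follows:
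\[
\begin{array}{l|l|l}
\text{letter read}&\text{cell output}&t'\\\hline
a^h\text{, not final}&p_t^h\;a&t+1\\
b^h&a^\eta\,p_t^h\,a^{1-\eta}\;a&t+2\\
\text{the final }a&a^{m-t}b\;a&0
\end{array}
\]
The counter never exceeds $D+1=m$, and each output is a $(D+5)$-cell. Computed in
the free group on $a,b$, the value of the cell output for a letter $x^h$ is
$a^{-t}\theta_\eta(x)^ha^{t'}$. Indeed, for $h=0$ both words are $a^{t'-t}$. For
$h=1$ both are $a^{m-t}ba^{t+2}$ in the first row, $a^{m-t+\eta}ba^{t+3-\eta}$ in
the second, and $a^{m-t}ba$ in the third. The counter starts and ends at $0$, so
the product telescopes to $\theta_\eta(K(e))$.
\end{proof}

We call this sequence the \emph{refinement} of $K$. Our starting point is the
three-parameter equation mentioned above, with sides
\[
U=a^{e_1}b^{e_1}\,a^{e_2}\,a^{e_3}b^{e_3}\,b^{e_2},\qquad
V=a^{e_2}\,a^{e_3}b^{e_3}\,b^{e_2}\,a^{e_1}b^{e_1}.
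\]
The words $U(e)$ and $V(e)$ have the same length. They are equal if one of the
three switches is $0$. Otherwise they are $abaabb$ and $aabbab$.

To obtain cells, we use the injective morphism $\kappa(a)=a^6$, $\kappa(b)=a^5b$.
For $t=0,\dots,5$, replace the $(t+1)$-th letter of $U$ by the $6$-cell $(a^6)^ha$
if it is $a^h$, and by $(a^{5-t}ba^t)^ha$ if it is $b^h$. The cell for $x^h$
evaluates to $a^{-t}\kappa(x)^ha^{t+1}$. We thus get a sequence of cells
$U_0=K_1\cdots K_6$ with $U_0(e)=\kappa(U(e))a^6$. In the same way, $V$ gives
$V_0=K'_1\cdots K'_6$.

For $\ell\ge1$, let $U_\ell$ and $V_\ell$ be obtained by refining every cell of
$U_{\ell-1}$ and $V_{\ell-1}$, with $D=5\ell+1$ and $\eta=e_{\ell+3}$. Their cells
are $(5\ell+6)$-cells, and we say that they have \emph{level} $\ell$.

\begin{lemma}\label{lem:and}
The words $U_\ell(e)$ and $V_\ell(e)$ have the same length. They are different if
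and only if $e_1=\dots=e_{\ell+3}=1$.
\end{lemma}

\begin{proof}
For $\ell=0$, this follows from the same property of $U$ and $V$. For $\ell\ge1$,
Lemma~\ref{lem:cell} shows that the two words are the images of $U_{\ell-1}(e)$ and
$V_{\ell-1}(e)$ under $\theta_{e_{\ell+3}}$. They have the same length by induction.
If $e_{\ell+3}=0$, they are equal. If $e_{\ell+3}=1$, they are equal exactly when
$U_{\ell-1}(e)=V_{\ell-1}(e)$.
\end{proof}

\subsection{Context-Free Grammars}

\begin{theorem}\label{thm:lower}
There is a constant $\gamma$ with the following property. For all integers $n\ge2$
and $\sigma$ with $\gamma\log_2n\le\sigma\le n$, there is a context-free grammar $G$
of size at most $n$, with at most $\sigma$ terminals, such that $L(G)$ has at least
$\sigma^2n/(2\gamma)^3$ elements and no test set other than itself.
\end{theorem}

\begin{proof}
Fix $q\ge1$ and $r\ge0$. We build a grammar of size $O(q2^r)$, with $O(q+r)$
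terminals, that produces $q^32^r$ words.

\paragraph{Alphabet.}
Let $J_i=\{1,\dots,q\}$ for $i\le3$, and $J_i=\{1,2\}$ for $4\le i\le r+3$. We call
the elements of $J_i$ the \emph{indices} of $e_i$, and put $J=\prod_iJ_i$. The
alphabet $\Delta$ consists of $a$, $b$, and a symbol $[x,h,c]$ for each
$x\in\{a,b\}$, each $i$, each $h\in\{e_i,1-e_i\}$ and each $c\in J_i$. Our
terminals are the letters of $\Delta$ and of a disjoint copy $\Delta'$. There are
$24q+16r+4$ of them.

For an expression $E$ and $j\in J$, the \emph{instance} $E\inst j\in\Delta^*$ is
obtained by replacing each $x^h$ with $h\in\{e_i,1-e_i\}$ by $[x,h,j_i]$. For
$j^*\in J$, let $\phi_{j^*}:\Delta^*\to\{a,b\}^*$ fix $a$ and $b$, and map
$[x,h,c]$ to the value of $x^h$ when its switch $e_i$ is set to $1$ if $c=j^*_i$,
and to $0$ otherwise. Then $\phi_{j^*}(E\inst j)=E(e)$, where $e_i=1$ exactly when
$j_i=j_i^*$. By Lemma~\ref{lem:and},
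\begin{equation}\label{eq:sep}
\phi_{j^*}(U_r\inst j)\ne\phi_{j^*}(V_r\inst j)\iff j=j^*.
\end{equation}

\paragraph{Grammar.}
Each cell $K_t$ or $K'_t$ involves exactly one of $e_1,e_2,e_3$. Let
$c\in\{1,\dots,q\}$ and $z\in\{1,2\}^r$. Refine $K_t$ up to level $r$, and let
$k_t\in\Delta^*$ be the instance of the result with index $c$ for that switch, and
indices $z$ for $e_4,\dots,e_{r+3}$. Define $k'_t$ from $K'_t$ in the same way, but
over $\Delta'$. For each pair $(c,z)$ we take three rules:
\[
S\to k_1k_2\,A_z\,k'_5k'_6,\qquad
A_z\to k_3k'_1\,B_z\,k_6k'_4,\qquad
B_z\to k_4k_5k'_2k'_3 .
\]
They contain the cells that involve $e_1$, $e_2$ and $e_3$, respectively. A
derivation chooses $z$ and three values of $c$, that is, an element $j\in J$. The
resulting word $w_j$ has projection $U_r\inst j$ on $\Delta$, and its projection on
$\Delta'$ is the copy of $V_r\inst j$.

\paragraph{Every word is needed.}
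Given $j^*\in J$, let $f$ act as $\phi_{j^*}$ on $\Delta$ and erase $\Delta'$. Let
$g$ act as $\phi_{j^*}$ on the copy $\Delta'$ and erase $\Delta$.
By~\eqref{eq:sep}, $f(w_j)\ne g(w_j)$ exactly when $j=j^*$. So the $q^32^r$ words
$w_j$ are distinct, and each belongs to every test set.

\paragraph{Size.}
We do not write out the words $k_t$ and $k'_t$, but generate them by auxiliary
non-terminals. Such a non-terminal consists of a cell of some level $\ell$, an
index for each switch occurring in that cell, and an index for each later switch
$e_{\ell+4},\dots,e_{r+3}$. It has a single rule. If $\ell<r$, the right-hand side
lists the non-terminals for the cells of the refinement, with the indices
inherited. If $\ell=r$, it is the instance of the cell. In both cases its length
is at most $5\ell+7$. We use one copy of these rules for $\Delta$ and one for
$\Delta'$.

Level $0$ has $O(q2^r)$ non-terminals. By the table in Lemma~\ref{lem:cell}, a
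non-terminal of level $\ell\ge1$ is determined by:
\begin{itemize}
\item a row of the table and a value of the counter, in $O(\ell)$ ways;
\item a guard $h$, with an index for its switch if it has one, in $O(q+\ell)$ ways;
\item indices for $e_{\ell+3},\dots,e_{r+3}$, in at most $2^{r-\ell+1}$ ways.
\end{itemize}
The $3q2^r$ rules for $S$, $A_z$ and $B_z$ now have bounded length. The size of the
grammar is therefore
\[
O\Bigl(q2^r+\sum_{\ell=1}^r\ell^2(q+\ell)2^{r-\ell}\Bigr)=O(q2^r).
\]

\paragraph{Choice of $q$ and $r$.}
Let $\gamma\ge48$ be a constant such that the size is at most $\gamma q2^r$. Take
$q=\lfloor\sigma/\gamma\rfloor\ge1$ and
$r=\lfloor\log_2(n/(\gamma q))\rfloor\ge0$. The size is then at most $n$. There are
at most $\sigma$ terminals, since $24q\le\sigma/2$ and
$16r+4\le20\log_2n\le\sigma/2$. Finally $q\ge\sigma/(2\gamma)$ and
$q2^r\ge n/(2\gamma)$, so $q^32^r\ge\sigma^2n/(2\gamma)^3$.
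\end{proof}

\subsection{Independent Systems of Equations}

Theorem~\ref{thm:lower} does not cover fixed alphabets. There, it is a
long-standing open problem whether the size of smallest test sets is bounded by a
function of $\sigma$ alone. The problem is usually stated for constant-free word
equations~\cite{Saa}. A system of such equations is \emph{independent} if, for each
equation, some morphism violates it and satisfies all the others.
By~\eqref{eq:sep} with $q=1$, a bound on the size of independent systems must be
at least exponential. A direct argument gives a better base, and needs no erasing
morphisms.

\begin{theorem}\label{thm:indep}
For every $\sigma\ge2$, there is an independent system of $2^{\sigma-2}$ word
equations in $\sigma$ unknowns. Its independence is witnessed by non-erasing
morphisms.
\end{theorem}

\begin{proof}
We maintain equations $u_i=v_i$ with $\psi(u_i)=\psi(v_i)$, and non-erasing
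morphisms $h_i$, for $1\le i\le M$, such that $h_i$ violates only the $i$-th
equation. For $\sigma=2$ we take $xy=yx$, with $x\mapsto a$ and $y\mapsto b$.

It suffices to double $M$ with one new unknown $p$. Let $Y=u_1\cdots u_M$, and let
$Z_j$ be the same product with the factor $u_j$ replaced by $v_j$. The new equations
are
\[
E_{j,k}:\quad p\,Z_j\,Y^k=Y^k\,Z_j\,p\qquad(1\le j\le M,\ k\in\{1,2\}).
\]
Their two sides have the same Parikh vector. Fix $i$ and $k$, put $w=h_i(Y)$, and
extend $h_i$ by $p\mapsto w^{3-k}$. For $j\neq i$ we have $h_i(Z_j)=w$, so
$E_{j,1}$ and $E_{j,2}$ hold. The equation $E_{i,3-k}$ holds because $p$ and
$Y^{3-k}$ have the same image. The sides of $E_{i,k}$ become $ww'ww$ and $www'w$ in
some order, where $w'=h_i(Z_i)$. They are different, since $|w'|=|w|$ and $w'\ne w$.
\end{proof}

Hamai~\cite{Ham} recently found four independent equations in three unknowns. They
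satisfy the invariant of this proof, so starting from them gives $2^{\sigma-1}$
equations for $\sigma\ge3$.

\section{Test Sets for Multiple Context-Free Languages}

\subsection{Interpolation Sets}

In Lemma~\ref{lem:rect} we interpolated the two functions $1$ and $X^{\lambda}$.
To interpolate more of them at once, we replace affine hulls by a condition of
higher degree.

\begin{lemma}\label{lem:interp}
Let $s\ge1$. Every set $Z\subseteq\Z^D$ has a subset $Z_0$ of size at most
$(D+1)^{s!}$ with the following property. For all integer linear forms
$\lambda_1,\dots,\lambda_s$, the vectors
$(X^{\lambda_1(z)},\dots,X^{\lambda_s(z)})$ with $z\in Z_0$ generate the same vector
space over $\Q(X)$ as those with $z\in Z$.
\end{lemma}

\begin{proof}
The rational polynomials of degree at most $s!$ in $D$ variables form a space of
dimension at most $(D+1)^{s!}$. Among the evaluations at points of $Z$, choose a
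maximal linearly independent family, and let $Z_0$ be the set of its points. Every
polynomial of this space that vanishes on $Z_0$ vanishes on $Z$.

Consider the minor of the matrix $(X^{\lambda_i(z)})_{i,z}$ on $t$ fixed rows and on
columns $z_1,\dots,z_t$. It equals $\sum_\pi\mathrm{sgn}(\pi)X^{\nu_\pi}$, where each
of the $t!$ exponents $\nu_\pi$ is a linear form in $(z_1,\dots,z_t)$. Grouping equal
exponents and using a Vandermonde determinant, we see that the minor is zero if and
only if
\[
\sum_\pi\mathrm{sgn}(\pi)\,\nu_\pi^{\,l}=0\qquad\text{for all }0\le l<t!.
\]
These polynomials have degree at most $s!$ in each $z_j$. If they vanish on $Z_0^t$,
they vanish on $Z^t$, as we see by changing one argument at a time. Hence the
columns in $Z_0$ have the same rank as the columns in $Z$.
\end{proof}

\subsection{Multiple Context-Free Grammars}

In a \emph{multiple context-free grammar}~\cite{SMFK} of dimension $k$ and rank
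$\rho$, each non-terminal $A$ derives a set $L(A)$ of tuples of words. These tuples
have a fixed number of components, which is at most $k$, and is $1$ for $S$. A rule
$r$ for $A$ has arguments $B_1,\dots,B_p$ with $p\le\rho$. From tuples
$w_i\in L(B_i)$, it builds a tuple $r(w_1,\dots,w_p)\in L(A)$ by concatenating
terminals and components of the $w_i$, using each component at most once.

\begin{theorem}\label{thm:mcf}
For all $k$ and $\rho$ there is an exponent $\mu$ such that the language of every
multiple context-free grammar of dimension $k$ and rank $\rho$, with rule set $R$ and
$\sigma$ terminals, has a test set of size $O_{k,\rho}((\sigma+1)^\mu|R|)$.
\end{theorem}

\begin{proof}
We first apply the usual normal form. Remove the unproductive non-terminals, replace
each remaining one by a copy for every non-empty sequence of distinct components, and
drop the arguments of which no component is used. This multiplies $|R|$ by a factor
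that depends only on $k$. Afterwards, every rule uses all the components of each
argument, in order.

\paragraph{Tuples and contexts.}
Suppose $A$ has $d$ components. A derivation from $S$ with one hole of type $A$
defines a context $c=(u_0,\dots,u_d)$ of $A$, with
$c[(x_1,\dots,x_d)]=u_0x_1u_1\cdots x_du_d$. We map tuples and contexts to the lists
of the Parikh vectors of their components. Lemma~\ref{lem:interp} with $s=2k+2$ then
selects a set $W_A\subseteq L(A)$ and a set $C_A$ of contexts of $A$. We add
$(\epsilon,\epsilon)$ to $C_S$. All these sets have size at most
$M=1+((k+1)\sigma+1)^{s!}$.

\paragraph{Rectangle property.}
Let $f,g$ be morphisms, and let $F(c,w)=P_{f(c[w])}-P_{g(c[w])}$. Expanding
by~\eqref{eq:concat} gives
\[
F(c,w)=\sum_{i=1}^s\alpha_i(c)X^{\lambda_i(w)}+\sum_{i=1}^sX^{\lambda'_i(c)}\beta_i(w),
\]
where the $\lambda_i$ and $\lambda'_i$ are integer linear forms in the Parikh vectors.
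The first sum comes from the factors $u_i$, and the second from the factors $x_i$; some
terms may be zero. Let $w^*\in L(A)$ and let $c^*$ be a context of $A$. By
Lemma~\ref{lem:interp}, there are coefficients $s_w$ and $t_c$ such that, for all $i$,
\[
X^{\lambda_i(w^*)}=\sum_{w\in W_A}s_wX^{\lambda_i(w)},\qquad
X^{\lambda'_i(c^*)}=\sum_{c\in C_A}t_cX^{\lambda'_i(c)}.
\]
It follows that
\[
F(c^*,w^*)=\sum_ws_wF(c^*,w)+\sum_ct_cF(c,w^*)-\sum_{c,w}t_cs_wF(c,w).
\]
So if $f,g$ agree on $C_A[W_A]\cup C_A[w^*]\cup c^*[W_A]$, they agree on $c^*[w^*]$.

\paragraph{Test set.}
Let $T$ be the union of the sets $C_A[W_A]$ over all non-terminals, and of the sets
$C_A[r(W_{B_1},\dots,W_{B_p})]$ over all rules. Then $|T|\le2M^{\rho+2}|R|$.

Suppose that $f,g$ agree on $T$. We show by induction on derivations that they agree on
$C_A[w]$ for all $w\in L(A)$. Let $w=r(w_1,\dots,w_p)$ and $c\in C_A$. We claim that for
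$i=0,\dots,p$, they agree on
\[
c[r(w_1,\dots,w_i,W_{B_{i+1}},\dots,W_{B_p})].
\]
For $i=0$ this set lies in $T$. To pass from $i-1$ to $i$, fix $y_l\in W_{B_l}$ for each
$l>i$. Together with $c$, $r$ and $w_1,\dots,w_{i-1}$, these tuples define a context $c^*$
of $B_i$. The morphisms agree on $c^*[W_{B_i}]$ by the case $i-1$, on $C_{B_i}[w_i]$ by the
induction on derivations, and on $C_{B_i}[W_{B_i}]\subseteq T$. By the rectangle property,
they agree on $c^*[w_i]$. This proves the claim, and the case $i=p$ completes the induction.
Since $(\epsilon,\epsilon)\in C_S$, the set $T$ is a test set.
\end{proof}

\end{document}
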